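\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand\eps{\varepsilon}
\newcommand\Z{\mathbb{Z}}
\newcommand\1{\mathbf{1}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\J{\mathcal{J}}
\newcommand\m{\mathfrak{m}}

\begin{document}
\title[Hardy--Littlewood--Chowla for sifted integers]{On the Hardy--Littlewood--Chowla conjecture\\ for sifted integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recent proofs of cancellation in $\sum_{p\le X}\mu(p+h)$ need $p+h$ to have a small prime factor, as does the earlier work with few shifts $h$. We dispense with this, on average over polylogarithmically many shifts. For large fixed $u$ we prove that
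\[
\sum_{\substack{p\le X\\ P^-(p+h)>X^{1/u}}}\mu(p+h)\ \ll_\eps\ u^{\eps}\frac{X}{(\log X)^2}
\]
in mean square over $h\le H$, once $H\ge(\log X)^{O_\eps(\log u)}$. The sieve gives this with $u$ in place of $u^\eps$, and the terms with $p+h$ prime should by themselves have size $X/(\log X)^2$. The result extends to prime tuples and to $N-p$.
\end{abstract}
\maketitle

\section{Introduction}

We write $\mu,\lambda,\Lambda$ for the functions of M\"obius, Liouville and von Mangoldt, extended by zero to $n\le 0$, and $P^-(n)$ for the least prime factor of $n$. The Hardy--Littlewood--Chowla conjecture, as formulated in \cite{Li22,LT}, predicts that
\begin{equation}\label{HLC}
\sum_{n\le X}\mu(n+h_1)\cdots\mu(n+h_k)\Lambda(n+a_1)\cdots\Lambda(n+a_\ell)=o(X)
\end{equation}
for distinct shifts and $k\ge1$. Its case $k=\ell=1$ is studied as a model for the parity problem.

The parity problem itself, however, concerns the integers that survive a sieve. These have a bounded number of prime factors and form a proportion $O(1/\log X)$ of all integers, so \eqref{HLC} does not see them. The relevant function is
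\[
\mu_z(n)=\mu(n)\1_{P^-(n)>z},\qquad z=X^{1/u},\quad u\text{ fixed}.
\]
Its bias is the one quantity that Bombieri's asymptotic sieve \cite{Bo} leaves undetermined, even at level of distribution $1$. One expects the following.

\begin{conjecture}[Sifted Hardy--Littlewood--Chowla]\label{conj}
For distinct integers $h,a_1,\dots,a_\ell$ and $z=X^{1/u}$,
\[
\lim_{u\to\infty}\limsup_{X\to\infty}\frac{\log z}{X}\Big|\sum_{n\le X}\mu_z(n+h)\Lambda(n+a_1)\cdots\Lambda(n+a_\ell)\Big|=0.
\]
\end{conjecture}

We prove this on average over a polylogarithmic range of $h$, with a saving of almost a full power of $u$. Throughout, $u_0$ is a large absolute constant.

\begin{theorem}[Sifted Hardy--Littlewood--Chowla on average]\label{main}
Fix $\eps>0$, $\ell\ge1$ and distinct integers $a_1,\dots,a_\ell$. There is $B=B(\eps,\ell)$ with the following property. Let $u\ge u_0$, let $X$ be large in terms of $u$ and the fixed data, put $z=X^{1/u}$, and suppose $(\log X)^{500\log u+B}\le H\le X$. Then for every sequence with $|b(n)|\le1$ we have
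\begin{enumerate}
\item[(i)] $\displaystyle\ \frac1H\sum_{h\le H}\Big|\sum_{n\le X}\mu_z(n+h)\,b(n)\,\Lambda(n+a_1)\cdots\Lambda(n+a_\ell)\Big|^2\ll u^{\eps}\Big(\frac{X}{\log X}\Big)^2$;
\item[(ii)] $\displaystyle\ \frac1H\sum_{X<N\le X+H}\Big|\sum_{n<N}\mu_z(N-n)\,b(n)\,\Lambda(n)\Big|^2\ll u^{\eps}\Big(\frac{X}{\log X}\Big)^2$.
\end{enumerate}
The implied constants depend on $\eps$ and the $a_i$, but not on $u$.
\end{theorem}

The weight $b$ may contain further M\"obius factors, as in \eqref{HLC}. Upper bound sieves give these estimates with $u^2$ in place of $u^\eps$. The terms of (i) with $n+h$ prime all carry the same sign when $b=1$, and the Hardy--Littlewood conjecture assigns them the order $X/\log X$ on average for an admissible tuple. So we obtain cancellation down to the size of the prime terms, up to the factor $u^\eps$.

\begin{remark}
We stop short of the primes themselves. The Hardy--Littlewood conjecture for almost all $h\le(\log X)^{A}$ is not proved here. Nor is Conjecture \ref{conj} proved for any individual $h$.
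\end{remark}

Lichtman \cite{Li22} and Lichtman--Ter\"av\"ainen \cite{LT} proved averaged forms of \eqref{HLC}, the latter for almost all $h_1\le H$ with $H\ge(\log X)^{\ell+\eps}$. They build on Matom\"aki, Radziwi\l\l\ and Tao \cite{MR,MRT}, whose method discards the integers with no prime factor below $H$. For $\mu_z$ that method therefore needs $H\ge X^{1/u}$.

For a fixed shift, L\"u, Wang and Wu \cite{LWW} recently proved $\sum_{p\le X}\mu(p+2)=o(\pi(X))$, using the determinant method of OpenAI \cite{OAI}. Lichtman \cite{Li26} and Hughes \cite{Hu} improved the saving to $(\log X)^{-1/2+\eps}$. The closest result to ours is \cite[Corollary 10]{Hu}: for fixed even $h$, the two signs of $\mu_z(p+h)$ are equally frequent when $\log z\le(\log X)^{1/2-\eps}$. In that range $p+h$ still typically has $\gg\log\log X$ prime factors. By averaging over $h$ we reach a fixed power of $X$, and so a bounded number of prime factors.

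\begin{corollary}\label{cor}
Let $u\ge u_0$, let $X$ be large, and let $(\log X)^{A\log u}\le H\le X$ with $A$ a suitable absolute constant. For all but $O(u^{-1/2}H)$ even $h\le H$, each of the signs $\mu(p+h)=\pm1$ occurs for a proportion $\frac12+O(u^{-1/2})$ of the $\gg uX/(\log X)^2$ primes $p\le X$ with $P^-(p+h)>X^{1/u}$.
\end{corollary}

\subsection{Short exponential sums}

Theorem \ref{main} rests on a sifted version of the exponential sum estimate of \cite{MRT}.

\begin{theorem}\label{expsum}
Let $\eps>0$ and $u\ge u_0$, let $X$ be large in terms of these, and put $z=X^{1/u}$. For $(\log X)^{500\log u}\le H\le X$,
\[
\sup_{\theta}\sum_{0\le x\le 2X}\Big|\sum_{x<n\le x+H}\mu_z(n)e(n\theta)\Big|^2\ll_\eps u^{\eps}\frac{H^2X}{(\log X)^2}.
\]
\end{theorem}

\subsection{Outline of the proof}

Every prime factor of a sifted integer is far larger than $H$, so there is no short Dirichlet polynomial to extract. We use two substitutes.

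On the minor arcs we regard $mn-rs$ as a determinant and work in reduced bases of thin lattice boxes. The idea of exploiting the factorization of $e(\theta\det)$ comes from \cite{OAI,LWW}; see \cite[\S2.2]{Li26}.

The main step is on the major arcs. We sort the integers by the sizes of their smaller prime factors. For each such \emph{type}, the sieve bounds the mean square of the Dirichlet polynomial without losing a logarithm. This bound gives no cancellation, but it has some slack: it survives, up to logarithms, when the polynomial is shortened by a large power of $\log X$. Hence a type matters at a given frequency only if no exchange of its prime factors makes the polynomial much larger. We call such a type \emph{dominant}. An argument with sumsets shows that at each typical frequency very few types are dominant. The atypical frequencies are treated as in \cite{MR}.

Finally, we pass to correlations by Fourier analysis, as in \cite{LT}. In place of the moment bounds used there we need a restriction estimate, in the manner of Ramar\'e--Ruzsa \cite{RR} and Green--Tao \cite{GT}.

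\section{Auxiliary results}

From now on $u\ge u_0$ and $X$ is large in terms of all fixed quantities. Implied constants depend on $u$ only when this is shown. We put
\begin{gather*}
L=\log X,\qquad z=X^{1/u},\qquad Z=X^{1/(\log u)^2},\qquad K=\lfloor5\log u\rfloor,\qquad Q=L^{10},\\
\Delta=(40K+400)\log L,\qquad H_1=Le^{\Delta},\qquad H_0=\lceil H_1^2Q^4\rceil .
\end{gather*}
Then $Z^{K+1}\le X^{1/100}$ and $H_0L^2\le L^{500\log u}$. Let $\mathcal P$ be the set of primes in $(z,Z]$, and let $X/L^3\le Y\le3X$. Call $n$ \emph{rough} if $P^-(n)>z$. Define
\[
\gamma=\sum_{k=1}^K\frac{(-1)^k}{k!}\1_{\mathcal P}^{*k},\qquad f=\gamma*\mu_Z,\qquad D_H(\theta)=\sum_{n\le H}e(n\theta).
\]
Both $\gamma$ and $f$ are $1$-bounded and supported on rough integers, and $\gamma$ is supported on $(z,X^{1/100}]$.

\subsection{Sieve bounds}

\begin{lemma}\label{pairs}
Let $y\in\{z,Z\}$, let $D,D'\le X^{1/100}$ be rough, and let $0<|h|<z$ and $U\ge X^{1/2}$. The number of pairs $(m,m')$ with $Dm\le U$, $D'm'-Dm=h$ and $P^-(mm')>y$ is
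\[
\ll\frac{|h|}{\varphi(|h|)}\,\frac{U}{DD'(\log y)^2}.
\]
\end{lemma}

\begin{proof}
There are no solutions unless $(D,D')=1$. In that case $m$ and $m'$ are linear functions of an integer lying in an interval of length $U/DD'\ge X^{0.48}$. This integer avoids two classes modulo each prime $p\le y$ with $p\nmid hDD'$, and one class if $p\mid h$. Apply the upper bound sieve. The at most $u$ primes dividing $DD'$ exceed $z$ and alter the sieve product by $1+o(1)$.
\end{proof}

\begin{lemma}\label{remainder}
We have
\[
\sum_{Y<x\le2Y}\Big(\sum_{x<n\le x+H_0}|\mu_z(n)-f(n)|\Big)^2\ll(\log u)^4\frac{H_0^2Y}{L^2}.
\]
\end{lemma}

\begin{proof}
The two functions agree on squarefree rough $n$ having between $1$ and $K$ prime factors in $\mathcal P$. Hence
\[
|\mu_z(n)-f(n)|\le\1_{P^-(n)>Z}+\sum_{D\mid n}\1_{P^-(n/D)>z}+\1_{p^2\mid n\text{ for some }p>z},
\]
where $D$ runs over products of $K+1$ distinct primes of $\mathcal P$. These satisfy $\sum1/D\le(\log u)^{K+1}/(K+1)!\le u^{-3}$. The last term contributes $O(H_0^2Y/z)$. For each of the other two we open the square. The diagonal gives $O_u(H_0Y)$, and by Lemma \ref{pairs} the remaining terms give $O(H_0^2Y/\log^2Z)$ and $O(u^{-6}H_0^2Y/\log^2z)$ respectively.
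\end{proof}

\begin{lemma}\label{mean}
For $y\ge X^{1/2}$ we have $\sum_{m\le y}\mu_Z(m)\ll u^{-3}y/\log Z$.
\end{lemma}

\begin{proof}
Apply the fundamental lemma \cite[Chapter 6]{FI}, with level $X^{1/4}$, to the two sequences $(1\pm\lambda(m))_{m\le y}$. By the prime number theorem the remainders sum to $O(y/L^2)$. Both sifted sums therefore equal $y\prod_{p\le Z}(1-1/p)\,(1+O(e^{-(\log u)^2/4}))$. Subtract them, and replace $\lambda$ by $\mu$ at a cost of $O(y/Z)$.
\end{proof}

\subsection{Minor arcs}

\begin{proposition}\label{minor}
Suppose $|\theta-a/q|\le1/q^2$, with $(a,q)=1$ and $Q<q\le H_0^{1/2}/Q$. Then
\[
\sum_{Y<x\le2Y}\Big|\sum_{x<n\le x+H_0}f(n)e(n\theta)\Big|^2\ll\frac{L^2H_0^2Y}{Q}.
\]
\end{proposition}

\begin{proof}
Write $H=H_0$. We split $f$ into $O(L)$ convolutions $\alpha*\beta$, where $\alpha$ and $\beta$ are $1$-bounded and supported on rough integers in $(M,2M]$ and $(N,2N]$, with $M,N\ge z/2$ and $MN\asymp Y$. It suffices to bound the mean square of each by $O(H^2MN/Q)$. Summed over all $x\in\Z$, it equals
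\[
\sum_{v,w}c(v)\overline{c(w)}\,(H-|\det(v,w)|)_+\,e(\theta\det(v,w)),
\]
where $v=(m,s)$, $w=(r,n)$ and $c(m,s)=\alpha_m\overline{\beta_s}$. If $v$ or $w$ is not primitive, the determinant has a factor exceeding $z>H$, so it must vanish. The terms with vanishing determinant contribute $O_u(HMN)$. We may thus restrict to primitive vectors.

Let $\delta=H/M^2$, and let $V_i$ be the set of primitive $(m,s)\in(M,2M]\times(N,2N]$ with $s/m\in[i\delta,(i+1)\delta)$. Distinct slopes differ by at least $1/4M^2$, so $|V_i|\ll H$. Only pairs $v\in V_i$, $w\in V_{i'}$ with $|i-i'|\le1$ contribute. Our sum is therefore
\[
\int_0^1|D_H(\xi)|^2E(\theta+\xi)\dd\xi,\qquad E(\theta')=\sum_{|i-i'|\le1}\sum_{v\in V_i,\,w\in V_{i'}}c(v)\overline{c(w)}e(\theta'\det(v,w)).
\]
Trivially $E\ll HMN$, so the range $\|\xi\|>Q/H$ contributes $O(H^2MN/Q)$. It remains to show that $E(\theta')\ll HMN/Q$ when $|\theta'-a/q|\le2/q^2$.

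Fix $i$ with $V_i\neq\emptyset$. The set $V_{i-1}\cup V_i\cup V_{i+1}$ lies in the parallelogram $|m|\le2M$, $|s-i\delta m|\le4H/M$, which has area $32H$. Let $e_1,e_2$ be a basis of $\Z^2$ attaining its successive minima $\eta_1\le\eta_2$, so that $\eta_1\eta_2\asymp1/H$. Each lattice point $v$ of the parallelogram is $b_1e_1+b_2e_2$, with $|b_1|=|\det(v,e_2)|\ll1/\eta_1$ and $|b_2|=|\det(e_1,v)|\ll1/\eta_2$.

Suppose first that $\eta_1\ge Q/H$. Then $|b_j|\le A_j$, where $A_1\ll H/Q$, $A_2\ll H^{1/2}$ and $A_1A_2\ll H$. The matrix $e(\pm\theta'(b_1b_2'-b_2b_1'))$ is a tensor product of two matrices, each with the same norm as $(e(\theta'b_1b_2'))$. By the Schur test and Vinogradov's lemma, its norm is
\[
\ll\sum_{|b|\le2A_2}\min\Big(A_1,\frac1{\|b\theta'\|}\Big)\ll\Big(\frac{A_2}q+1\Big)(A_1+q\log q)\ll\frac HQ .
\]
These $i$ contribute $\ll(H/Q)\sum_{|i-i'|\le1}|V_i|^{1/2}|V_{i'}|^{1/2}\ll HMN/Q$.

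If instead $\eta_1<Q/H$, we may take $e_1=(d,d')$ with $1\le d\le2MQ/H$ and $|d'|\ll dN/M+1$. Every $v\in V_i$ has $|\det(e_1,v)|\ll Q$. Given $e_1$ and this determinant, there are $O(M/d)$ choices of $v$. So the union of these $V_i$ has size
\[
\ll\sum_{d\le2MQ/H}\Big(\frac{dN}M+1\Big)\frac{QM}d\ll\frac{MNQ^2}H+MQL\ll\frac{MN}Q,
\]
and each of its elements lies in $O(H)$ pairs.
\end{proof}

\subsection{Few types are dominant}

Let $\J$ be the set of integers $j$ for which $(e^j,e^{j+1}]$ meets $\mathcal P$. It is an interval of integers, with endpoints $\log z+O(1)$ and $\log Z+O(1)$, and $\mathcal L:=\sum_{j\in\J}1/j\le\log u$.

\begin{definition}
Let $c$ be a real function on $\J\cup\{0\}$ with $c(0)=0$. A tuple $(j_1,\dots,j_k)\in\J^k$ is \emph{dominant} for $c$ if
\[
\sum_{\nu\le k}c(i_\nu)\ge\sum_{\nu\le k}c(j_\nu)-\frac{\Delta}{20}
\]
whenever $i_1,\dots,i_k\in\J\cup\{0\}$ and $\sum_\nu i_\nu\ge\sum_\nu j_\nu-\Delta$.
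\end{definition}

We use a theorem of Lev \cite{Lev}. Let $A_1,\dots,A_s\subset[0,l]$ be sets of at least $n\ge3$ integers, none contained in a progression of difference greater than $1$. If $s\ge2\lceil(l-1)/(n-2)\rceil$, then $A_1+\dots+A_s$ contains $s(n-1)$ consecutive integers.

\begin{proposition}\label{dominant}
Let $0<\eps<1/10$, and suppose $c(j)\ge2j/5$ for all $j\in\J$. Then for $1\le k\le K$,
\[
\sum_{(j_1,\dots,j_k)\textup{ dominant}}\frac1{j_1\cdots j_k}\ll_\eps(4\eps\mathcal L)^k .
\]
\end{proposition}

\begin{proof}
Put $\delta=\eps/10$, $s=\lceil8/\eps\rceil$ and $r=\lceil(s+1)/\delta\rceil$. The claim is trivial for $k\le3r$, so let $k>3r$.

Take a dominant tuple and let $J$ be its least entry. For $j\in\J$ define
\[
\sigma(j)=\max\Big\{\frac{c(j)-c(j-d)}d:\ \delta J\le d\le J/2,\ j-d\in\J\Big\},
\]
with $\max\emptyset=-\infty$. Choose $r$ positions $\nu$ with the largest values of $\sigma(j_\nu)$ and call them \emph{steep}. Let $\sigma^*$ be the least of these $r$ values, and set
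\[
\sigma=\max(1/5,\ \sigma^*+1/L),\qquad \tilde c(j)=c(j)-\sigma j .
\]
Partition $\J$, in a way depending only on $J$, into blocks of between $J/4$ and $J/2$ consecutive integers. For $j$ in a block $\mathcal B$, let
\[
A(j)=\{d:\ j+d\in\mathcal B,\ \tilde c(j+d)\le\tilde c(j)\},
\]
and call $j$ \emph{low} if $|A(j)|<\eps|\mathcal B|$. Looking at the low element with the largest value of $\tilde c$, we see that $\mathcal B$ has fewer than $\eps|\mathcal B|$ low elements. The elements of a block meeting $[J,\infty)$ are within a factor $2$ of each other. Hence
\begin{equation}\label{low}
\sum_{j\ge J,\ j\text{ low}}\frac1j\le2\eps\mathcal L .
\end{equation}

Fix a position at which $J$ occurs. Call any other position \emph{free} if it is not steep and its entry is not low. We claim that fewer than $2r$ positions are free. Suppose otherwise.

A free entry $j$ has $|A(j)|\ge\eps J/4>2\delta J+1$, so some $d\in A(j)$ has $\delta J\le|d|\le J/2$. This $d$ is positive, since otherwise $\sigma(j)\ge\sigma>\sigma^*$. Thus each free entry admits a \emph{right move}, of size in $[\delta J,J/2]$, which does not increase $\tilde c$.

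Suppose $\sigma=1/5$. Make right moves at no more than $r$ free positions, until their total size lies in $[J,3J/2]$. This raises $\sum c$ by at most $3J/10$. Then replace the entry $J$ by $0$, which lowers $\sum c$ by at least $2J/5$. The sum of the entries has not decreased, while $\sum c$ has dropped by at least $J/10>\Delta/20$. This contradicts dominance.

Suppose $\sigma>1/5$. Now each steep entry admits a \emph{left move}, of size in $[\delta J,J/2]$, which raises $\tilde c$ by at most $1$. Choose $s$ free positions, and apply Lev's theorem to translates of the corresponding sets $A(j_\nu)+\{0,1\}$. The sum of these sets contains at least $J$ consecutive integers, all in $[-sJ,sJ]$. By at most $r$ right moves at other free positions, or by at most $r$ left moves, we can translate this run so that it contains $-\lceil\Delta/2\rceil$. Indeed, no single move can jump over it. We obtain a new tuple in which the sum of the entries has changed by some $d\in[-\Delta/2-s-1,\,-\Delta/2]$, and $\sum\tilde c$ has risen by at most $r$. So $\sum c$ has changed by at most $r+\sigma d\le r-\Delta/10$. This again contradicts dominance, and the claim follows.

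Consequently there are $3r$ positions, including the steep ones and that of $J$, outside which all entries are low. The set of low integers is determined by $J$ and by the entry attaining $\sigma^*$. Choosing the $3r$ positions and these two among them, and using \eqref{low}, we bound the sum by $k^{3r+2}\mathcal L^{3r}(2\eps\mathcal L)^{k-3r}\ll_\eps(4\eps\mathcal L)^k$.
\end{proof}

\subsection{Major arcs}

We use three standard estimates. For $F(t)=\sum_{n\le N}c_nn^{-it}$, an interval $I$, and a $1$-separated set $\mathcal T\subset[-X,X]$, we have \cite[Theorems 9.1, 9.4, 9.6]{IK}
\begin{align}
\int_I|F(t)|^2\dd t&\ll(|I|+N)\sum|c_n|^2,\label{mvt}\\
\sum_{t\in\mathcal T}|F(t)|^2&\ll\big(N+\min(X,|\mathcal T|X^{1/2})\big)\log(NX)\sum|c_n|^2.\label{hm}
\end{align}
For $\chi$ modulo $q\le Q$, $|t|\le X$ and $z\le P<P'\le3P$, the Vinogradov--Korobov zero-free region and Siegel's theorem give
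\begin{equation}\label{vk}
\sum_{P<p\le P'}\frac{\chi(p)}{p^{1+it}}\ll\frac{\1_{\chi=\chi_0}}{(1+|t|)\log P}+L^{-11}.
\end{equation}

Fix $q\le Q$ and put $T=Y/H_1$. On the pairs $(\chi,t)$, with $\chi$ modulo $q$ and $t$ real, define a measure $\m$ by
\[
\int F\dd\m=\sum_\chi\int_{-\infty}^\infty F(\chi,t)\Big(\frac{\sin(t/2T)}{t/2T}\Big)^2\dd t .
\]
If $(c_n)$ is finitely supported on integers coprime to $q$, then
\begin{equation}\label{planch}
\int\Big|\sum_n\frac{c_n\chi(n)}{n^{1+it}}\Big|^2\dd\m=2\pi T\varphi(q)\sum_{n\equiv n'\,(q)}\frac{c_n\overline{c_{n'}}}{nn'}\big(1-T|\log(n/n')|\big)_+ .
\end{equation}
Let $P_0=1$, and for $j\in\J$ and $l\ge1$ put
\[
P_j=j\sum_{\substack{e^j<p\le e^{j+1}\\p\in\mathcal P}}\frac{\chi(p)}{p^{1+it}},\qquad
M_l=\log Z\sum_{e^l<m\le e^{l+1}}\frac{\mu_Z(m)\chi(m)}{m^{1+it}} .
\]
A \emph{type} is a tuple $\tau=(j_1,\dots,j_k;l)$ with $1\le k\le K$, $j_\nu\in\J$ and
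\[
\log Y-K-1\le j_1+\dots+j_k+l\le\log Y+2 .
\]
Then $e^l\ge X^{0.98}$, and $l$ takes at most $K+4$ values once the $j_\nu$ are given. By the prime number theorem and the sieve, $|P_j|\le1+o(1)$ and $M_l\ll1$, and these bounds persist when absolute values are taken termwise. Write
\[
\Phi_\tau=P_{j_1}\cdots P_{j_k}M_l,\qquad w(\tau)=\frac1{k!\,j_1\cdots j_k}.
\]
Any product $P_{i_1}\cdots P_{i_k}M_l$ with $i_\nu\in\J\cup\{0\}$ has the form $\sum c_n\chi(n)n^{-1-it}$, where $n\asymp_ue^s$ with $s=l+\sum i_\nu$. Since $c_n\ll_uL^{K+1}$ and $\sum|c_n|/n\ll1$, we have
\begin{equation}\label{l2}
\sum_n|c_n|^2/n^2\ll_uL^{K+1}e^{-s}.
\end{equation}

\begin{lemma}\label{sharp}
For every type, $\int|\Phi_\tau|^2\dd\m\ll1$ with an absolute constant.
\end{lemma}

\begin{proof}
Apply \eqref{planch}. By \eqref{l2} the diagonal gives $O_u(QL^{K+1}/H_1)=o(1)$. Write $P_{j_1}\cdots P_{j_k}=\sum_D\kappa(D)\chi(D)D^{-1-it}$, where $\kappa\ge0$ and $\sum\kappa(D)/D\le2$. The other terms have $n=Dm$ and $n'=D'm'=n+h$, where $D\asymp D'$, $q\mid h$ and $0<|h|\ll De^l/T$. In particular $|h|<z$. We have $\sum_{0<h\le V,\,q\mid h}h/\varphi(h)\ll V/\varphi(q)$. So by Lemma \ref{pairs} these terms give
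\[
\ll T\varphi(q)(\log Z)^2\sum_{D\asymp D'}\frac{\kappa(D)\kappa(D')}{DD'}\,e^{-2l}\cdot\frac{e^l}{D'(\log Z)^2}\cdot\frac{De^l}{T\varphi(q)}\ll1.\qedhere
\]
\end{proof}

Let $\mathcal G$ be the set of $(\chi,t)$ with $|t|\le X$ and $0<|P_j|\le e^{-j/5}$ for all $j\in\J$. At such a point the function $c(j)=-2\log|P_j|$ satisfies the hypothesis of Proposition \ref{dominant}. Let $\mathcal G_\tau\subset\mathcal G$ be the set where $(j_1,\dots,j_k)$ is dominant for this $c$.

\begin{lemma}\label{nondom}
For every type, the integral of $|\Phi_\tau|^2\dd\m$ over the complement of $\mathcal G_\tau$ is $O(u^{-3})$.
\end{lemma}

\begin{proof}
On $\mathcal G\setminus\mathcal G_\tau$ we have
\[
|\Phi_\tau|^2\le e^{-\Delta/20}\sum|P_{i_1}\cdots P_{i_k}M_l|^2,
\]
summed over the at most $L^K$ tuples with $\sum i_\nu\ge\sum j_\nu-\Delta$. Each of these products has $e^s\ge T$, by the choice of $H_1$. By \eqref{mvt} and \eqref{l2}, its mean square against $\m$ is $O_u(QL^{K+1})$. As $e^{\Delta/20}=L^{2K+20}$, this region contributes $O_u(L^{-9})$.

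The region $|t|>X$ contributes $O_u(QL^{K+1}/H_1^2)$, again by \eqref{mvt} and \eqref{l2}. The zeros of the $P_j$ form a null set.

For $\chi=\chi_0$ and $|t|\le Q$, we have $P_{j_1}\ll1/(1+|t|)$ by \eqref{vk}. Lemma \ref{mean} and partial summation give $M_l\ll\min(1,(1+|t|)u^{-3})$. So this region contributes $O(u^{-3})$.

At the remaining points $P_{j_1}\ll1/Q$ by \eqref{vk}, and $|P_j|>e^{-j/5}$ for some $j\in\J$. Apply \eqref{hm} to $P_j^{r}$ with $r=\lceil L/j\rceil=O_u(1)$, noting that $X\le e^{rj}\le XZ$. Summing over $j$, we find that for each $\chi$ these points meet at most $(XZ)^{2/5}L^{O_u(1)}\le X^{0.45}$ intervals $[n,n+1]$. Since $e^l\ge X^{0.98}$, the bound \eqref{hm} shows that the integral of $|M_l|^2$ over these intervals is $O(L^3)$. The total contribution is $O(Q\cdot Q^{-2}L^3)=o(1)$.
\end{proof}

\begin{proposition}\label{major}
Let $\eps>0$, $q\le Q$, $(a,q)=1$ and $|\theta-a/q|\le Q/H_0^{1/2}$. Then
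\[
\sum_{Y<x\le2Y}\Big|\sum_{x<n\le x+H_0}f(n)e(n\theta)\Big|^2\ll_\eps u^\eps\frac{H_0^2Y}{L^2}.
\]
\end{proposition}

\begin{proof}
Define $c_n$ by
\[
F(\chi,t)=\sum_n\frac{c_n\chi(n)}{n^{1+it}}=\frac1{\log Z}\sum_\tau(-1)^kw(\tau)\Phi_\tau ,
\]
so that $c_n=f(n)$ on $(Y,4Y]$. Let $\vartheta=\theta-a/q$ and
\[
S(y)=T\sum_{y<n\le ye^{1/T}}\frac{c_ne(an/q)}n .
\]
Since $|\vartheta|H_1\le1/Q$, for $Y<x\le2Y$ we have
\[
\sum_{x<n\le x+H_0}f(n)e(n\theta)=\int_x^{x+H_0}S(y)e(y\vartheta)\dd y+O(H_0/Q).
\]
Expand $e(an/q)$ in characters modulo $q$. The squared moduli of the coefficients sum to $1$, so Cauchy--Schwarz and \eqref{planch} give $\int_0^\infty|S(y)|^2\dd y/y\ll\int|F|^2\dd\m$. It therefore suffices to prove $\|F\|\ll_\eps u^\eps/L$, where the norm is that of $L^2(\m)$.

The types with a given $k$ have total weight at most $(K+4)\mathcal L^k/k!$, so $\sum_\tau w(\tau)\ll Ku$. By Lemma \ref{nondom}, replacing each $\Phi_\tau$ by $\Phi_\tau\1_{\mathcal G_\tau}$ changes $F\log Z$ by $O(Ku^{-1/2})=O(1)$ in norm.

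At each point, the types with a given $k$ that survive have weight $\ll_\eps K(4\eps\mathcal L)^k/k!$, by Proposition \ref{dominant}. Apply Cauchy--Schwarz in $\tau$ at that point, and then integrate using Lemma \ref{sharp}. This gives
\[
\Big\|\sum_{\tau\text{ with given }k}w(\tau)\Phi_\tau\1_{\mathcal G_\tau}\Big\|^2\ll_\eps\frac{K(4\eps\mathcal L)^k}{k!}\cdot\frac{K\mathcal L^k}{k!}.
\]
Summing the norms over $k$, we find $\|F\|\ll_\eps Ke^{2\sqrt\eps\mathcal L}/\log Z\ll_\eps u^{3\sqrt\eps}/L$. As $\eps$ is arbitrary, the result follows.
\end{proof}

\section{A Fourier-analytic argument}

Let $H$ be a positive integer and let $F:\Z\to\mathbb C$ be finitely supported. Put $\widehat F(\theta)=\sum F(n)e(n\theta)$, and for $i$ modulo $2H$ put
\[
\theta_i=\frac i{2H},\qquad m_F(i)=\int_{\theta_i}^{\theta_{i+1}}|\widehat F(\theta)|^2\dd\theta .
\]
Since $|D_H(\xi)|\gg H$ for $|\xi|\le1/2H$, Parseval's identity gives Gallagher's inequality
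\begin{equation}\label{gall}
m_F(i)\ll\frac1{H^2}\sum_{x\in\Z}\Big|\sum_{x<n\le x+H}F(n)e(n\theta_i)\Big|^2 .
\end{equation}

\begin{lemma}\label{corr}
For finitely supported $F,G$ and any integer $h_0$,
\[
\sum_{h_0<h\le h_0+H}\Big|\sum_nF(n+h)\overline{G(n)}\Big|^2\ll H\sum_im_F(i)m_G(i).
\]
\end{lemma}

\begin{proof}
The inner sum is $\int_0^1\widehat F(\theta)\overline{\widehat G(\theta)}e(-h\theta)\dd\theta$. Majorize the range of $h$ by a Fej\'er weight whose Fourier transform is $O(H)$ and supported in $\|\theta\|\le1/2H$. Opening the square gives the bound $H\sum_i(\int_{\theta_i}^{\theta_{i+1}}|\widehat F\widehat G|)^2$. Now use Cauchy--Schwarz.
\end{proof}

\begin{proposition}\label{restr}
Let $\ell\ge1$, $0<\eps<1/10$ and $2\le y\le X^{1/4}$. For each prime $p\le y$ let $\Omega_p$ be a nonempty set of at most $\min(\ell,p-1)$ residue classes. Put
\[
g_p=\frac{|\Omega_p|}{p-|\Omega_p|},\qquad \Sigma=\sum_{r\le y}\mu^2(r)\prod_{p\mid r}g_p .
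\]
Suppose that $|F|\le\Sigma$, and that $F$ is supported on the $n\in[-2X,2X]$ avoiding every $\Omega_p$. If $L^{B}\le H\le X^{1/2}$ with $B=B(\eps,\ell)$ large, then the $R$-th largest of the numbers $m_F(i)$ is $\ll_{\eps,\ell}XR^{\eps-1}$.
\end{proposition}

\begin{proof}
Constants here depend on $\eps$ and $\ell$. Since $\sum_im_F(i)=\sum|F(n)|^2\ll XL^{2\ell}$, we may assume $R\le L^{2\ell/\eps}$.

Let $\psi_p$ equal $-1$ on $\Omega_p$ and $g_p$ elsewhere, and let $\psi_r=\prod_{p\mid r}\psi_p$ for squarefree $r$. Selberg's weight
\[
\nu=\frac1\Sigma\Big(\sum_{r\le y}\mu^2(r)\psi_r\Big)^2
\]
majorizes $|F|$. From $\psi_p^2=g_p+(g_p-1)\psi_p$ we get $\nu=\sum_{q\le y^2}\mu^2(q)\varpi(q)\psi_q$, with $|\varpi(q)|\le(\ell+2)^{\omega(q)}$. Each $\psi_p$ has mean zero and Fourier coefficients of modulus at most $g_p\ll1/p$. So $\varpi(q)\psi_q(n)$ is a combination of the $e(an/q)$ with $(a,q)=1$, with coefficients of modulus at most $C^{\omega(q)}/q$.

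Write $\nu=\nu^\sharp+\nu^\flat$, where $\nu^\sharp$ consists of the terms with $q\le R^4$. Let $I_x=(x,x+H]$ for integers $|x|\le3X$. We have $\sum_{a\,(q)}|D_H(\theta+a/q)|^2\le H^2+qH$. The large sieve inequality now shows, uniformly in $\theta$, that
\begin{equation}\label{flat}
\sum_x\Big|\sum_{n\in I_x}\nu^\flat(n)e(n\theta)\Big|^2\ll X\sum_{R^4<q\le y^2}\frac{C^{2\omega(q)}}{q^2}(H^2+qH)\ll\frac{XH^2}{R^2},
\end{equation}
provided $B$ is large. In the same way $\sum_x(\sum_{I_x}\nu)^2\ll XH^2$.

Fix an integer $s\ge2/\eps$, and expand the $s$-th power of $\sum_{q\le R^4}\mu^2(q)(\ell+2)^{\omega(q)}|\psi_q|$. The terms are nonnegative and have period at most $R^{4s}\le X$. Hence
\begin{equation}\label{smooth}
\sum_{|n|\le4X}|\nu^\sharp(n)|^s\ll X\prod_{p\le R^4}\Big(1+\frac{O(1)}p\Big)\ll X(\log2R)^{O(1)} .
\end{equation}

Let $\mathcal I$ be any set of $R$ indices. Consider $\phi(n)=\sum_{i\in\mathcal I}c_ie(n\theta_i)$ with $\sum|c_i|^2=1$. Then $|\phi|^2\le R$ and $\sum_{I_x}|\phi|^2\le2H$. By duality and Cauchy--Schwarz,
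\[
\sum_{i\in\mathcal I}\Big|\sum_{n\in I_x}F(n)e(n\theta_i)\Big|^2\le\Big(\sum_{I_x}\nu\Big)\sup_\phi\sum_{I_x}\nu|\phi|^2 .
\]
Using H\"older's inequality for $\nu^\sharp$ and Cauchy--Schwarz for $\nu^\flat$, the supremum is at most
\[
\Big(\sum_{I_x}|\nu^\sharp|^s\Big)^{1/s}R^{1/s}(2H)^{1-1/s}+\Big(\sum_{i,i'\in\mathcal I}\Big|\sum_{n\in I_x}\nu^\flat(n)e(n(\theta_i-\theta_{i'}))\Big|^2\Big)^{1/2}.
\]
Sum over $x$, using Cauchy--Schwarz together with \eqref{flat} and \eqref{smooth}. By \eqref{gall} we obtain $\sum_{i\in\mathcal I}m_F(i)\ll XR^{1/s}(\log2R)^{O(1)}\ll XR^\eps$, which proves the claim.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{expsum}]
By Dirichlet's theorem there is a reduced fraction $a/q$ with $q\le H_0^{1/2}/Q$ and $|\theta-a/q|\le Q/(qH_0^{1/2})$. Apply Proposition \ref{minor} if $q>Q$, and Proposition \ref{major} otherwise. Together with Lemma \ref{remainder}, this gives
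\[
\sum_{Y<x\le2Y}\Big|\sum_{x<n\le x+H_0}\mu_z(n)e(n\theta)\Big|^2\ll_\eps u^\eps\frac{H_0^2Y}{L^2}.
\]
Summing over dyadic $Y$, and treating $x\le2X/L^3$ trivially, we get the bound $O_\eps(u^\eps H_0^2X/L^2)$ for the sum over $0\le x\le3X$. An interval of length $H\ge H_0L^2$ is a union of intervals of length $H_0$ and a remainder of length at most $H/L^2$. The theorem now follows from Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\eps<1/10$. We prove the bound for every run of $H=\lceil L^{500\log u+B}\rceil$ consecutive shifts in the relevant range. Longer ranges are then covered by such runs.

Let $F=(\log z)\mu_z\1_{(1,2X]}$ and $\eta=u^{\eps-2}$. By \eqref{gall} and Theorem \ref{expsum}, $m_F(i)\ll\eta X$ for all $i$; the $O(H)$ intervals cut by the endpoint $2X$ are negligible. Proposition \ref{restr} applies to $F$ with $y=z$ and $\Omega_p=\{0\}$, since then $\Sigma\ge\log z$. So the $R$-th largest $m_F(i)$ is $\ll X\min(\eta,R^{\eps-1})$, with a constant independent of $u$.

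For (i), let $\overline{G(n)}=b(n)\prod_j\Lambda(n+a_j)\1_{[1,X]}(n)$. Delete the $O(X^{1/2})$ terms in which some $n+a_j$ is a proper prime power or is at most $X^{1/4}$; their contribution is negligible. If the tuple is not admissible, nothing remains. Otherwise Proposition \ref{restr} applies to a constant multiple of $G$, with $y=X^{1/4}$ and $\Omega_p=\{-a_1,\dots,-a_\ell\}$, because $\Sigma\gg L^\ell$.

For (ii), let $\overline{G(-n)}=b(n)\Lambda(n)\1_{[1,2X]}(n)$, and argue in the same way with $\Omega_p=\{0\}$. The shift is then $N$, and the term $n=N-1$ is negligible.

In both cases the $R$-th largest $m_G(i)$ is $\ll XR^{\eps-1}$. By the rearrangement inequality,
\[
\sum_im_F(i)m_G(i)\ll X^2\sum_{R\ge1}\min(\eta,R^{\eps-1})R^{\eps-1}\le X^2\eta^{1-3\eps}\sum_{R\ge1}R^{-(1-\eps)(1+3\eps)}\ll X^2u^{7\eps-2}.
\]
Insert this into Lemma \ref{corr} and divide by $H(\log z)^2=HL^2/u^2$. The mean square is $O(u^{7\eps}X^2/L^2)$, and it remains to rename $\eps$.
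\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{main}(i) with $\eps=1/2$, $\ell=1$ and $a_1=0$. Take $b(p)=L/(2\log p)$ on the primes $p>X^{1/2}$, and $b=0$ elsewhere. By Chebyshev's inequality,
\[
\Big|\sum_{p\le X}\mu_z(p+h)\Big|\le u^{1/2}\frac X{L^2}
\]
for all but $O(u^{-1/2}H)$ values of $h\le H$. By the Bombieri--Vinogradov theorem and the fundamental lemma, $p+h$ is rough for $\gg X/(L\log z)=uX/L^2$ primes $p\le X$, uniformly for even $h\le X$. It fails to be squarefree for only $O(X/z)$ of them. The corollary follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo} E. Bombieri, \emph{The asymptotic sieve}, Rend. Accad. Naz. XL (5) 1/2 (1975/76), 243--269.
\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de cribro}, Amer. Math. Soc., 2010.
\bibitem{GT} B. Green and T. Tao, \emph{Restriction theory of the Selberg sieve, with applications}, J. Th\'eor. Nombres Bordeaux 18 (2006), 147--182.
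\bibitem{Hu} S. D. Hughes, \emph{Two-point Chowla and multiplicative functions at shifted primes}, arXiv:2612.15815.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem{Lev} V. F. Lev, \emph{Consecutive integers in high-multiplicity sumsets}, Acta Math. Hungar. 129 (2010), 245--253.
\bibitem{Li22} J. D. Lichtman, \emph{Averages of the M\"obius function on shifted primes}, Q. J. Math. 73 (2022), 729--757.
\bibitem{Li26} J. D. Lichtman, \emph{Improved bounds for the binary Chowla conjecture}, arXiv:2611.28392.
\bibitem{LT} J. D. Lichtman and J. Ter\"av\"ainen, \emph{On the Hardy--Littlewood--Chowla conjecture on average}, Forum Math. Sigma 10 (2022), e57.
\bibitem{LWW} G. L\"u, Z. Wang and J. Wu, \emph{On the Hardy--Littlewood--Chowla conjecture}, arXiv:2610.20242.
\bibitem{MR} K. Matom\"aki and M. Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. 183 (2016), 1015--1056.
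\bibitem{MRT} K. Matom\"aki, M. Radziwi\l\l\ and T. Tao, \emph{An averaged form of Chowla's conjecture}, Algebra Number Theory 9 (2015), 2167--2196.
\bibitem{OAI} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors}, preprint, 2026.
\bibitem{RR} O. Ramar\'e and I. Z. Ruzsa, \emph{Additive properties of dense subsets of sifted sequences}, J. Th\'eor. Nombres Bordeaux 13 (2001), 559--581.
\end{thebibliography}
\end{document}
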